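\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Complex lines and the Tur\'an--Nazarov inequality on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tur\'an--Nazarov inequality bounds a sum of $N$ exponentials on an interval by its values on any subset of positive measure, with a constant that is exponential in $N$ and independent of the frequencies. We prove an inequality of this kind on every cap of the sphere $\Sp^{d-1}$, for all $d\ge 3$, and also on the paraboloid. The exponent is linear in $N$, which is the best possible order. These surfaces contain no real segments, and the proof works along the complex lines of their complexifications. We also show that curvature can destroy the companion inequality of Nikolskii type: on the circle, the ratio of peak to mean power of a sum of $N$ plane waves can exceed $N^{1.14}$.
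\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal E_N(\R^d)$ denote the class of exponential sums
\begin{equation}\label{sum}
f(\omega)=\sum_{j=1}^N c_j\,e^{i x_j\cdot\omega},\qquad c_j\in\C,\quad x_j\in\R^d .
\end{equation}
Tur\'an \cite{Tu} discovered that the local behavior of such a sum is controlled by the number of its terms, wherever the frequencies $x_j$ lie. The definitive one-dimensional result is due to Nazarov \cite{Na}: if $f\in\mathcal E_N(\R)$, $I$ is an interval and $E\subset I$ has positive measure, then
\begin{equation}\label{TN}
\sup_I|f|\le\Big(\frac{C|I|}{|E|}\Big)^{N-1}\sup_E|f|,
\end{equation}
where $C$ is absolute. This estimate is the basis of the quantitative uncertainty principles in \cite{Na,Ja}. A new proof was recently given by Friedland \cite{Fr}. Versions on tori and on convex bodies were obtained by Fontes-Merz \cite{FM} and Brudnyi \cite{Br2}; see \cite{BY} for a survey.

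\smallskip

In this paper we ask whether \eqref{TN} survives when $\omega$ is confined to the unit sphere. In that setting \eqref{sum} is the far field of $N$ point sources of the Helmholtz equation placed at the points $x_j$. The question is then how small the radiation of $N$ sources can be on a given set of directions, when both the positions and the amplitudes are free.

On a convex body one can apply \eqref{TN} along segments, but a sphere contains none. Along a curve on the sphere the phases are nonlinear, and the first-order operators that annihilate the individual terms no longer commute. The classical substitute is the Wronskian, which for polynomial phases leads to bounds quadratic in $N$ \cite{VPT}. General Remez inequalities for analytic functions \cite{Br1} apply, but the direct estimate of their exponent grows with the frequencies. We know of no earlier inequality on a sphere that is uniform in the frequencies and has an exponent linear in $N$.

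\subsection{The inequality on the sphere}

Let $\sigma$ be the normalized surface measure on $\Sp^{d-1}$. A \emph{cap} is a closed geodesic ball of positive radius, possibly the whole sphere. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge3$. There is a constant $C=C(d)$ such that, for every $N\geq 1$, every $f\in\mathcal E_N(\R^d)$, every cap $B\subset\Sp^{d-1}$ and every measurable $E\subset B$ with $\sigma(E)>0$,
\begin{equation}\label{maineq}
\sup_B|f|\le\Big(\frac{C\,\sigma(B)}{\sigma(E)}\Big)^{CN}\sup_E|f| .
\end{equation}
\end{theorem}

Nothing is assumed about the size, the separation or the arrangement of the $x_j$. The function $(e^{i\omega_1}-1)^{N-1}$, with $B=\Sp^{d-1}$, $E=\{|\omega_1|\le s\}$ and $s\to0$, shows that the exponent cannot be less than $N-1$. The same proof applies to the paraboloid, where the result reads as follows.

\begin{theorem}\label{parab}
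Let $n\ge2$ and let $f(y)=\sum_{j=1}^Nc_j\,e^{i(a_j|y|^2+b_j\cdot y)}$, with $c_j\in\C$, $a_j\in\R$ and $b_j\in\R^n$. For every ball $B\subset\R^n$ and every $E\subset B$ of positive measure,
\[
\sup_B|f|\le\Big(\frac{C|B|}{|E|}\Big)^{CN}\sup_E|f|,
\]
where $C$ depends only on $n$.
\end{theorem}

By Theorem \ref{main}, the part of $B$ where $|f|\le e^{-\tau}\sup_B|f|$ has measure at most $Ce^{-\tau/(CN)}\sigma(B)$. Integration in $\tau$ gives the next statement.

\begin{corollary}\label{bmo}
Let $d\ge3$ and suppose that $f\in\mathcal E_N(\R^d)$ does not vanish identically on $\Sp^{d-1}$. For every cap $B$,
\[
\log\sup_B|f|\le \frac1{\sigma(B)}\int_B\log|f|\,d\sigma+C(d)\,N .
\]
In particular, the BMO norm of $\log|f|$ on the sphere is $O_d(N)$.
\end{corollary}

\noindent{\sc Remark.} Theorem \ref{main} shows that no array of $N$ isotropic sources in $\R^3$ can keep its field below $e^{-CN}$ times the peak value throughout a hemisphere. Equally spaced linear arrays, such as those of Dolph \cite{Do}, achieve $e^{-cN}$. No other geometry can therefore improve on the order of this exponent.

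\subsection{Related results}

Fix distinct points $x_1,\dots,x_N$, and let $K$ be the reproducing kernel of the subspace of $L^2(\sigma)$ spanned by the functions $e^{ix_j\cdot\omega}$. Then $K(\omega,\omega)$ is the largest value of $|f(\omega)|^2/\|f\|_{L^2(\sigma)}^2$ on this subspace, and is known as the optimal directivity of the array. Its mean over $\omega$ is $N$ \cite{GM}. Let $D_d(N)$ be the supremum of $K(\omega,\omega)$ over all configurations in $\R^d$ and all directions.

Uzkov \cite{Uz} showed that $D_3(N)\ge N^2$, and $N^2$ is commonly believed to be the maximum; for this problem see \cite{GM,We}. Corollary \ref{bmo} and Jensen's inequality show that $D_d(N)$ is finite for $d\ge3$, and at most $e^{CN}$. We do not settle the conjectured value $N^2$.

\smallskip

At the midpoint of an interval the corresponding quantity is $O(N)$ for all real frequencies \cite{Er}, and one might expect the same on the circle. This would mean that the interaction factor $q=K(\omega,\omega)/N$ in the point-absorber theory of wave energy \cite{Bu,Fa} is bounded. It is not.

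\begin{theorem}\label{circle}
We have $D_2(N)\ge N^{1.14}$ for all sufficiently large $N$.
\end{theorem}

We do not know whether \eqref{maineq} holds for $d=2$, or whether its exponent can be lowered to $N-1$ for $d\ge3$.

\subsection{The method}

The complexified two-sphere is ruled by two families of lines, and along each line $f$ is an ordinary exponential sum with complex frequencies. This is the geometry behind Whittaker's formula and minitwistor theory \cite{Hi}. It supplies commuting first-order operators, each of which removes one term of $f$. The proof of Theorem \ref{main} then has three parts.

\smallskip
\noindent(i) We divide the frequencies into cells of diameter $O(N)$. Using both rulings, we show that the sum over each cell grows by at most $e^{CN}$ in a complex neighborhood.

\smallskip
\noindent(ii) We select the cell with the largest sum and remove all frequencies far from it. The main point is that the resulting function is not too small, although the terms remaining in it could cancel.

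\smallskip
\noindent(iii) We return from this function to $f$ by a weak-type estimate for logarithmic derivatives. This step follows Nazarov \cite{Na}.

\smallskip

Section \ref{sec2} contains the classical tools. Theorems \ref{main} and \ref{parab} are proved in Section \ref{sec3}, and Theorem \ref{circle} in Section \ref{sec4}. We write $\D$ for the closed unit disc. The constants $C,c>0$ may change from line to line and are absolute unless stated otherwise.

\section{Exponential sums and analytic functions}\label{sec2}

The lemmas in this section are variants of standard facts. We prove them in the forms that we need.

\subsection{An interpolation lemma}

\begin{lemma}\label{interp}
Let $A\ge1$ and $0<r\le1$. Let $g(t)=\sum_{j=1}^n\gamma_je^{i\eta_jt}$, where $n\le N$ and the complex numbers $\eta_j$, not necessarily distinct, satisfy $|\eta_j|\le AN$. Let $\Omega\subset\{|\xi|\le AN\}$ be open and convex, and suppose that
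\[
\prod_{j=1}^n|\xi-\eta_j|\ge N^ne^{-AN}\qquad(\xi\in\partial\Omega).
\]
If $\varphi$ is holomorphic near $\overline\Omega$, then
\[
\Big|\sum_{\eta_j\in\Omega}\gamma_j\varphi(\eta_j)\Big|\le e^{C(A,r)N}\,\max_{\partial\Omega}|\varphi|\;\max_{|t|\le r}|g(t)| .
\]
\end{lemma}

\begin{proof}
We may assume that $\max_{\partial\Omega}|\varphi|=1$. Put $q(\xi)=\prod_j(\xi-\eta_j)$ and consider Hermite's polynomial
\[
P(\eta)=\frac1{2\pi i}\int_{\partial\Omega}\frac{\varphi(\xi)}{q(\xi)}\,\frac{q(\xi)-q(\eta)}{\xi-\eta}\,d\xi=\sum_{k<n}P_k\eta^k .
\]
Then $P(\eta_j)=\varphi(\eta_j)$ if $\eta_j\in\Omega$, and $P(\eta_j)=0$ otherwise. For $|\eta|\le N$ the difference quotient has modulus at most $n(2AN)^{n-1}$, and $\partial\Omega$ has length at most $2\pi AN$. Hence $|P(\eta)|\le e^{CN}$ there, and $|P_k|\le e^{CN}N^{-k}$. The sum to be estimated equals $\sum_kP_k(-i)^kg^{(k)}(0)$. Now apply Cauchy's inequality and the bound $k!\le N^k$.
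\end{proof}

Taking $\Omega=\{|\xi|<(A+1)N\}$ and $\varphi(\xi)=e^{i\xi t}$, we recover a form of the Tur\'an--Tijdeman inequality \cite{Ti}: if $|\eta_j|\le AN$ for all $j$, then
\begin{equation}\label{turan}
\max_{|t|\le R}|g(t)|\le e^{C(A,r,R)N}\max_{|t|\le r}|g(t)| .
\end{equation}

\subsection{Small values and logarithmic derivatives}

We use two classical facts about a monic complex polynomial $P$ of degree $n$. Cartan's lemma \cite[Lecture 11]{Le} states that $|P|\ge(\delta/2e)^n$ outside a family of discs whose radii sum to at most $\delta$. The weak-type estimate for the logarithmic derivative (see \cite[\S5.6]{BE}) states that
\begin{equation}\label{weak}
\big|\{x\in\R:\ |P'(x)/P(x)|>y\}\big|\le Cn/y\qquad(y>0).
\end{equation}

\begin{lemma}\label{one}
Let $h$ be holomorphic near $\{|\zeta|\le10\}$, with $|h|\le1$ on that disc. Suppose that $\max_{|\zeta|\le2}|h|\ge e^{-\lambda}$, where $\lambda\ge1$.
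\begin{enumerate}
\item[(i)] For $0<\delta\le1$ we have $|h|\ge(\delta/C)^{C\lambda}$ on $\{|\zeta|\le2\}$, outside discs whose radii sum to at most $\delta$.
\item[(ii)] We have $\int_{-1}^1\log(1/|h|)\,dx\le C\lambda$ and $\int_{-1}^1|h'/h|^{1/2}\,dx\le C\lambda^{1/2}$.
\item[(iii)] If $\Gamma\subset\D$ is an arc of diameter at least $1$, then $\max_\D|h|\le e\,(\max_\Gamma|h|)^\theta$, where $\theta\in(0,1)$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $|\zeta_0|\le2$ with $|h(\zeta_0)|\ge e^{-\lambda}$. By Jensen's formula on $|\zeta-\zeta_0|\le8$, the function $h$ has $n\le C\lambda$ zeros in $|\zeta|\le4$. Let $P$ be the monic polynomial with these zeros. The maximum principle gives $|h/P|\le1$, and $|h/P|\ge e^{-\lambda}6^{-n}$ at $\zeta_0$. Write $h=Pe^{g}$ on $|\zeta|<4$. Harnack's inequality for $-\re g$ gives $|\re g|+|g'|\le C\lambda$ on $|\zeta|\le2$. Parts (i) and (ii) now follow from Cartan's lemma, the local integrability of the logarithm, and \eqref{weak}.

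For (iii), take $\lambda=1-\log\max_{|\zeta|\le2}|h|$ and $\delta=1/4$ in (i). The exceptional discs cannot cover $\Gamma$, so $\max_\Gamma|h|\ge e^{-C\lambda}$.
\end{proof}

\begin{lemma}\label{two}
Let $G(x,y)$ be holomorphic near the bidisc $|x|,|y|\le11$, with $|G|\le e^{\lambda}$ on that bidisc. Suppose that $\max_{|x|,|y|\le2}|G|\ge e^{-\lambda}$, where $\lambda\ge1$. Regard $\D$ as a subset of $\R^2$. Then
\begin{equation}\label{grad}
\int_\D\big(|\nabla G|/|G|\big)^{1/2}\le C\lambda^{1/2},
\end{equation}
and, for $0<\delta\le1$, we have $|G|\ge(\delta/C)^{C\lambda}$ on $\D$ outside a set of area at most $\delta$.
\end{lemma}

\begin{proof}
Choose $|x_1|,|y_1|\le2$ with $|G(x_1,y_1)|\ge e^{-\lambda}$, and put $\Lambda(y)=1+\lambda-\log|G(x_1,y)|$. Lemma \ref{one}(ii), applied to $e^{-\lambda}G(x_1,\cdot)$, gives $\int_{-1}^1\Lambda(y)\,dy\le C\lambda$. Applied to $e^{-\lambda}G(\cdot,y)$, it gives
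\[
\int_{-1}^1|\partial_xG/G|^{1/2}\,dx\le C\Lambda(y)^{1/2}.
\]
Integrating in $y$, and then exchanging the roles of the variables, we obtain \eqref{grad}.

There is $y_0\in[-\frac12,\frac12]$ with $\Lambda(y_0)\le C\lambda$. By Lemma \ref{one}(ii), there is then $x_0\in[-\frac12,\frac12]$ with $|G(x_0,y_0)|\ge e^{-C\lambda}$. Every point of $\D$ lies within distance $2$ of $(x_0,y_0)$. Apply Lemma \ref{one}(i) to $\zeta\mapsto e^{-\lambda}G(x_0+\zeta\cos\vartheta,\,y_0+\zeta\sin\vartheta)$ for each $\vartheta$, and integrate in polar coordinates.
\end{proof}

\section{Exponential sums on a quadric}\label{sec3}

Both Theorem \ref{main} and Theorem \ref{parab} will follow from one statement on the unit disc, Proposition \ref{model} below.

\subsection{Coordinates along the rulings}

Fix $0\le\kappa\le1/900$. All constants are uniform in $\kappa$. For $p=(b,a)\in\C\times\R$, write $|p|^2=|b|^2+a^2$ and define
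\[
\eta_p(z)=b+az-\kappa\bar bz^2,\qquad e_p(z,t)=\exp\big(i\bar bz+i\eta_p(z)\,t\big),\qquad (z,t)\in\C^2 .
\]
Note that $e_{p+p'}=e_pe_{p'}$, and that $|\eta_p|\le2|p|$ on $\D$. If
\begin{equation}\label{ts}
t=\frac{w}{1+\kappa zw}\qquad\text{and}\qquad s=\frac{z}{1+\kappa zw},
\end{equation}
then a direct computation gives
\begin{equation}\label{rulings}
\bar bz+\eta_p(z)\,t=\frac{\bar bz+bw+azw}{1+\kappa zw}=bw+(\bar b+aw-\kappa bw^2)\,s .
\end{equation}
Thus the phase is affine in $t$ when $z$ is fixed, and affine in $s$ when $w$ is fixed. It is real when $w=\bar z$. For an entire function $F(z,t)$ we put
\[
F^\flat(z)=F\Big(z,\frac{\bar z}{1+\kappa|z|^2}\Big)\qquad\text{and}\qquad [F]_r=\max_{|z|\le r,\ |t|\le1}|F(z,t)| .
\]
Then $|e_p^\flat|=1$ and $\sup_\D|F^\flat|\le[F]_1$.

\begin{proposition}\label{model}
Let $f=\sum_{j=1}^Nc_je_{p_j}$. If $E\subset\D$ has positive area, then
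\[
\sup_\D|f^\flat|\le(C/|E|)^{CN}\sup_E|f^\flat| .
\]
\end{proposition}

\subsection{Preliminary lemmas}

The first lemma is the only place where both rulings are used.

\begin{lemma}\label{doubling}
Let $F=\sum_{j=1}^nc_je_{p_j}$, where $n\le N$ and $|p_j|\le13N$. Then
\[
\max_{|z|\le25,\ |t|\le41}|F(z,t)|\le e^{CN}[F]_{1/4}.
\]
\end{lemma}

\begin{proof}
Fix $|w|\le1/2$. By \eqref{rulings}, $F$ is an exponential sum in $s$ with $n$ terms and frequencies $O(N)$. If $|s|\le1/8$, the corresponding point $(z,t)$ in \eqref{ts} has $|z|\le1/4$ and $|t|\le1$. Hence \eqref{turan} bounds $|F|$ by $e^{CN}[F]_{1/4}$ for $|s|\le26$ and $|w|\le1/2$. These parameters cover all $(z,t)$ with $|z|\le25$ and $|t|\le1/4$, since $w=t/(1-\kappa zt)$. Now fix $|z|\le25$ and apply \eqref{turan} in the variable $t$.
\end{proof}

The map $p\mapsto\eta_p(z)$ projects a three-dimensional space onto a plane, so distant points may have nearby images. The next lemma shows that separation by certain planes is preserved when $z$ lies on a suitable arc. Consider the independent linear forms
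\[
\ell_1(p)=\re b,\qquad \ell_2(p)=\im b,\qquad \ell_3(p)=\re b+a/2 .
\]

\begin{lemma}\label{arcs}
For $\nu=1,2,3$ there is an arc $\Gamma_\nu\subset\D$ of diameter at least $1$ with the following property. For each $z\in\Gamma_\nu$ there is $u\in\C$, with $\frac12\le|u|\le2$, such that $\re\big(u\,\eta_p(z)\big)=\ell_\nu(p)$ for all $p$.
\end{lemma}

\begin{proof}
For real $z$ we have $\im\eta_p(z)=(1+\kappa z^2)\im b$, so we may take $\Gamma_2=[-1,1]$. The number $u=(1+\kappa\bar z^2)/(1-\kappa^2|z|^4)$ satisfies $u-\kappa\bar u\bar z^2=1$, and therefore
\[
\re\big(u\,\eta_p(z)\big)=\re b+\frac{a\,\re z}{1-\kappa|z|^2}.
\]
Take $\Gamma_1=[-i,i]$ and $\Gamma_3=\{z\in\D:\ 2\re z=1-\kappa|z|^2,\ |\im z|\le\frac12\}$.
\end{proof}

\begin{lemma}\label{dichotomy}
Every $p$ satisfies $|\eta_p(z)|\ge|p|/5$ either for all $|z|=1$ or for all $|z|\le1/4$.
\end{lemma}

\begin{proof}
If $|b|\le|a|/2$ and $|z|=1$, then $|\eta_p(z)|\ge|a|-(1+\kappa)|b|\ge0.49|a|\ge|p|/5$. If $|b|>|a|/2$ and $|z|\le1/4$, then $|\eta_p(z)|\ge(1-\kappa)|b|-|a|/4\ge0.49|b|\ge|p|/5$.
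\end{proof}

\subsection{Proof of Proposition \ref{model}}

We proceed in five steps.

\subsubsection{Division into cells}

For $\nu\in\{1,2,3\}$ and $k\in\Z$, choose $\alpha_{\nu,k}\in[2kN,(2k+1)N]$ with
\begin{equation}\label{regular}
\sum_{j=1}^N\log^+\frac{N}{|\ell_\nu(p_j)-\alpha_{\nu,k}|}\le2N .
\end{equation}
This is possible because each summand has mean at most $2$ over that interval. The planes $\ell_\nu=\alpha_{\nu,k}$ contain none of the $p_j$. They divide $\C\times\R$ into parallelepipeds of diameter at most $13N$, which we call cells.

In each cell $Q$ that contains some $p_j$, choose one of these points and call it $p_Q$. Then
\[
f=\sum_Qe_{p_Q}f_Q,\qquad\text{where}\qquad f_Q=\sum_{p_j\in Q}c_je_{p_j-p_Q}.
\]
We may assume that $\max_Q[f_Q]_{1/4}=1$, and we let $Q_0$ be a cell attaining the maximum. Translating all the points and planes by the same vector does not change $|f^\flat|$, so we may also assume that $p_{Q_0}=0$. By Lemma \ref{doubling},
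\begin{equation}\label{cells}
|f_Q(z,t)|\le e^{CN}\qquad(|z|\le25,\ |t|\le41)
\end{equation}
for every $Q$. In particular $\sup_\D|f^\flat|\le e^{CN}$. It remains to prove that
\begin{equation}\label{goal}
\sup_E|f^\flat|\ge(|E|/C)^{CN}.
\end{equation}

\subsubsection{Removal of the distant frequencies}

Order the points so that $|p_1|\ge\dots\ge|p_N|$, and write $\eta_j=\eta_{p_j}$. Let $m\ge0$ be the number of indices with $|p_j|>400N$. Put $\lambda_j=|p_j|$ for $j\le m$, and $\lambda_{m+1}=400N$. Define
\[
L_j=\lambda_j^{-1}\big(-i\partial_t-\eta_j(z)\big)\qquad(1\le j\le m).
\]
These operators commute. Moreover $L_j$ multiplies $e_p$ by $(\eta_p(z)-\eta_j(z))/\lambda_j$, so it annihilates $e_{p_j}$.

For $J\subset\{1,\dots,m\}$ let $L_J=\prod_{j\in J}L_j$. Expand this product and use Cauchy's inequality, together with $k!\le N^k$ for $k\le N$ and $\lambda_j\ge N$. For every entire $F$ and every $R>0$ this gives
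\begin{equation}\label{cauchy}
\max_{|t|\le R}|L_JF(z,t)|\le C^N\max_{|t|\le R+1}|F(z,t)|\qquad(|z|\le25).
\end{equation}

For $0\le k\le m$, set
\begin{equation}\label{Fk}
F_k=L_k\cdots L_1f=\sum_QL_k\cdots L_1\big(e_{p_Q}f_Q\big).
\end{equation}
A cell contributes to this sum only if it contains a point $p_j$ with $j>k$, and in that case $|p_Q|\le\lambda_{k+1}+13N$. By \eqref{cells} and \eqref{cauchy},
\begin{equation}\label{upper}
|F_k(z,t)|\le e^{C\lambda_{k+1}}\qquad(|z|\le25,\ |t|\le40).
\end{equation}
The same bound holds when the sum in \eqref{Fk} is restricted to any family of cells.

\subsubsection{A lower bound for the principal cell}

We claim that
\begin{equation}\label{principal}
[L_m\cdots L_1f_{Q_0}]_1\ge e^{-CN}.
\end{equation}
Let $z\in\D$, and suppose that $|\eta_j(z)|\ge\lambda_j/5$ for all $j\in J$. Let $g(t)$ be an exponential sum with at most $N$ terms, whose frequencies have modulus at most $26N$. For $|\xi|\le40N$ and $j\in J$ we have $|\xi-\eta_j(z)|\ge\lambda_j/10$. Apply Lemma \ref{interp} to the exponential sum $L_Jg$, with
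\[
\Omega=\{|\xi|<40N\},\qquad \varphi(\xi)=e^{i\xi t}\prod_{j\in J}\frac{\lambda_j}{\xi-\eta_j(z)},\qquad |t|\le1 .
\]
It yields
\begin{equation}\label{divide}
\max_{|t|\le1}|g|\le e^{CN}\max_{|t|\le1}|L_Jg| .
\end{equation}

There may be no point $z$ at which \eqref{divide} applies to all $m$ operators, so we invert them in two groups. By Lemma \ref{dichotomy} we can partition $\{1,\dots,m\}$ into sets $J_1$ and $J_2$, such that \eqref{divide} holds for $J_1$ when $|z|=1$, and for $J_2$ when $|z|\le1/4$. For $z\in\D$, both $f_{Q_0}(z,\cdot)$ and $L_{J_2}f_{Q_0}(z,\cdot)$ are admissible choices of $g$. Using the maximum principle in $z$ for the middle inequality, we obtain
\[
1=[f_{Q_0}]_{1/4}\le e^{CN}[L_{J_2}f_{Q_0}]_{1/4}\le e^{CN}\max_{|z|=1,\ |t|\le1}|L_{J_2}f_{Q_0}|\le e^{CN}[L_{J_1}L_{J_2}f_{Q_0}]_1 .
\]
This proves \eqref{principal}.

\subsubsection{Separation from the other cells}

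We next show that
\begin{equation}\label{lower}
[F_m]_1\ge e^{-CN}.
\end{equation}
The cell $Q_0$ is the intersection of six half-spaces, which we list in any order. For $0\le l\le6$, let $H_l$ be the sum \eqref{Fk} for $k=m$, restricted to the cells that lie in the first $l$ of them. Thus $H_0=F_m$ and $H_6=L_m\cdots L_1f_{Q_0}$.

Fix $l\ge1$, and let $\ell_\nu=\alpha$ be the plane bounding the $l$-th half-space. Take $z\in\Gamma_\nu$ and $u$ as in Lemma \ref{arcs}. The function $H_{l-1}(z,\cdot)$ is an exponential sum whose frequencies are among the $\eta_j(z)$ with $j>m$, and these have modulus at most $800N$. We obtain $H_l(z,\cdot)$ by keeping the terms whose frequencies lie on the same side of the line $\re(u\xi)=\alpha$ as the origin.

Let $\Omega$ be the part of the disc $|\xi|<801N$ on that side. For $\xi\in\partial\Omega$ and $j>m$,
\[
|\xi-\eta_j(z)|\ge\tfrac12\min\big(N,\,|\ell_\nu(p_j)-\alpha|\big).
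\]
By \eqref{regular}, the product of any $n$ of these distances is at least $N^ne^{-3N}$. Lemma \ref{interp}, with $\varphi(\xi)=e^{i\xi t}$, therefore gives
\[
|H_l(z,t)|\le e^{CN}[H_{l-1}]_1\qquad(z\in\Gamma_\nu,\ |t|\le1).
\]
By the sentence following \eqref{upper}, we also have $|H_l(z,t)|\le e^{CN}$ for $|z|\le10$ and $|t|\le1$. Lemma \ref{one}(iii), applied in $z$ for each fixed $t$, now shows that
\[
[H_l]_1\le e^{CN}[H_{l-1}]_1^{\,\theta}.
\]
Hence $[H_6]_1\le e^{CN}[H_0]_1^{\,\theta^6}$, and \eqref{lower} follows from \eqref{principal}.

\subsubsection{Return to the real surface}

Since $F_m=L_m\cdots L_{k+1}F_k$, the estimates \eqref{cauchy} and \eqref{lower} imply that
\begin{equation}\label{lowerk}
\max_{|z|\le1,\ |t|\le2}|F_k(z,t)|\ge e^{-CN}\qquad(0\le k\le m).
\end{equation}
Define
\[
G_k(x,y)=F_k\Big(x+iy,\ \frac{x-iy}{1+\kappa(x^2+y^2)}\Big),
\]
so that $G_k=F_k^\flat$ at real points. The bidisc $|x|,|y|\le11$ is mapped into $\{|z|\le25,\ |t|\le40\}$. The image of the bidisc $|x|,|y|\le2$ contains $\{|z|\le1,\ |t|\le2\}$: take $w=t/(1-\kappa zt)$, $x=(z+w)/2$ and $y=(z-w)/2i$. By \eqref{upper} and \eqref{lowerk}, Lemma \ref{two} applies to $G_k$ with $\lambda=C\lambda_{k+1}$.

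In these variables $\partial_t=\frac12\big(1+\kappa(x^2+y^2)\big)^2(\partial_x+i\partial_y)$. Hence, for $1\le k\le m$ and almost everywhere on $\D$,
\[
Y_k:=\frac{|G_k|}{|G_{k-1}|}\le C\Big(1+\frac{|\nabla G_{k-1}|}{\lambda_k|G_{k-1}|}\Big).
\]
By \eqref{grad} we have $\int_\D Y_k^{1/2}\le C$. Put $Y_k=1$ for $m<k\le N$. H\"older's inequality gives
\[
\int_\D\Big(\frac{|G_m|}{|G_0|}\Big)^{1/(2N)}\le\prod_{k=1}^N\Big(\int_\D Y_k^{1/2}\Big)^{1/N}\le C .
\]

Let $\delta=|E|/4$. By Chebyshev's inequality, $|G_m|\le(C/\delta)^{2N}|G_0|$ outside a set of area $\delta$. By Lemma \ref{two}, $|G_m|\ge(\delta/C)^{CN}$ outside another set of area $\delta$. Some point of $E$ avoids both sets, and at that point $|f^\flat|=|G_0|\ge(\delta/C)^{CN}$. This proves \eqref{goal}, and with it Proposition \ref{model}. \qed

\subsection{Proof of Theorem \ref{parab}}

The class of functions is invariant under translations and dilations, so we may assume that $B$ is the closed unit ball. For $n=2$ the theorem is Proposition \ref{model} with $\kappa=0$.

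Let $n\ge3$, and let $|f|$ attain its maximum over $B$ at $y_0$. We may assume that $E$ is a Borel set. Averaging over the two-dimensional planes $\Pi$ through $y_0$, we have
\[
|E|=c_n\int\!\!\int_{E\cap\Pi}|y-y_0|^{n-2}\,dy\,d\Pi .
\]
Hence some plane $\Pi$ satisfies
\begin{equation}\label{slice}
\operatorname{area}(E\cap\Pi)\ge c(n)\,|E| .
\end{equation}
The restriction of $f$ to $\Pi$ has the same form as $f$. Apply the case $n=2$ to the disc $B\cap\Pi$, whose area is at most $\pi$. \qed

\subsection{Proof of Theorem \ref{main}}

It suffices to treat caps of radius at most $r_0$, for some fixed $r_0>0$. Indeed, cover the sphere by $O_d(1)$ caps of radius $r_0/2$, and double their radii. One of the doubled caps meets $E$ in a set of measure at least $c(d)\sigma(E)$. Any other is joined to it by a chain of boundedly many doubled caps, with consecutive intersections of measure at least $c(d)$. Applying the inequality along such chains gives $\sup|f|\le(C/\sigma(E))^{CN}\sup_E|f|$, with the supremum on the left taken over the whole sphere. This implies \eqref{maineq} for all caps of radius greater than $r_0$.

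\smallskip

Let $d=3$. After a rotation, a small cap $B$ is the image of $\D$ under
\[
\omega(z)=\frac{\big(2\rho\re z,\ 2\rho\im z,\ 1-\rho^2|z|^2\big)}{1+\rho^2|z|^2},\qquad 0<\rho\le\frac1{30}.
\]
This map changes ratios of areas by a bounded factor. For $x=(x^1,x^2,x^3)\in\R^3$, put $\kappa=\rho^2$, $b=\rho(x^1+ix^2)$ and $a=-2\rho^2x^3$. Then
\[
x\cdot\omega(z)=x^3+\frac{\bar bz+b\bar z+a|z|^2}{1+\kappa|z|^2}.
\]
By \eqref{rulings}, $e^{ix\cdot\omega(z)}$ is a constant multiple of $e_p^\flat(z)$ with $p=(b,a)$. Proposition \ref{model} now gives \eqref{maineq}.

\smallskip

Finally, let $d\ge4$ and let $B$ lie in a hemisphere. Stereographic projection from the antipode of the center of $B$, followed by a dilation, maps $B$ onto the unit ball of $\R^{d-1}$. Its conformal factor varies by a factor of at most $2$ on $B$. Choose a plane $\Pi$ as in \eqref{slice}, passing through the image of a point where $|f|$ attains its maximum over $B$.

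This plane corresponds to a round two-sphere $S\subset\Sp^{d-1}$. The set $B\cap S$ is a cap of $S$, and $E\cap S$ has relative area at least $c(d)\sigma(E)/\sigma(B)$ in it. Since $S$ is the image of $\Sp^2$ under an affine similarity, the restriction of $f$ to $S$ is given by an element of $\mathcal E_N(\R^3)$. The case $d=3$ completes the proof. \qed

\section{Large directivity on the circle}\label{sec4}

Here we prove Theorem \ref{circle}. We first produce a row of narrow lobes near a given direction, and then use the curvature of the circle to cancel all but one of them. The mechanism is related to the fractional Talbot effect \cite{BK}. The use of alternate digits is taken from Ruzsa's construction of sets without square differences \cite{Ru}.

\subsection{Two auxiliary functions}

Write $e(x)=e^{2\pi ix}$, let $J=3^m$ be large, and fix $\varepsilon>0$. Let $\chi:\R\to[0,1]$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. For $0<\delta\le\frac12$ and $0\le\tau<1$, Poisson summation gives
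\begin{equation}\label{poisson}
T_{\delta,\tau}(x):=\sum_{n\in\Z}e(\tau n)\,\chi\Big(\frac{x-n}\delta\Big)=\delta\sum_{k\in\Z}\widehat\chi\big(\delta(k+\tau)\big)\,e\big((k+\tau)x\big).
\end{equation}
Restricting the last sum to $|k|\le J^\varepsilon/\delta$ introduces a uniform error $O_\varepsilon(J^{-10})$. We write $T_\delta=T_{\delta,0}$.

Next, let
\[
P(n)=\prod_{l=0}^{m-1}\frac{e(n/3^{2l+1})-e(1/3)}{1-e(1/3)}\qquad\text{and}\qquad R(x)=\sum_{n\in\Z}P(n)\,\chi\big(2(x-n)\big).
\]
Then $P(0)=1$. If $0<|j|<J$, write $j=3^lj'$ with $l<m$ and $3\nmid j'$. Since $j^2/3^{2l+1}\equiv\frac13\pmod1$, we have $P(j^2)=0$. Also $R(x)=P(n)$ whenever $|x-n|\le\frac14$. Expanding the product shows that $R$ is a linear combination of $2^m$ functions $T_{1/2,\tau}$, with coefficients of modulus at most $1$.

\subsection{Proof of Theorem \ref{circle}}

For $(u,v)\in\Sp^1$, define
\[
g(u,v)=T_{1/4}\Big(\frac{v-1}4\Big)\;T_{1/(8J)}\Big(\frac u4\Big)\;T_{1/(20J)}\big(J^2u\big)\;R\big(2J^4(1-v)\big),
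\]
and put $X=J^2u$. If the first three factors are nonzero, then $v>0$, $|X|<J/2$, and $|X-j|<1/(20J)$ for some integer $j$ with $|j|<J$. In that case $1-v\le u^2$, and so
\[
0\le 2J^4(1-v)-X^2=J^4(1-v)^2\le\frac{X^4}{J^4}\le\frac1{16}.
\]
Since $|X^2-j^2|\le\frac1{10}$, the last factor of $g$ equals $P(j^2)$. It follows that $g$ vanishes unless $j=0$. Consequently $g(0,1)=1$, $|g|\le1$, and $g$ is supported on an arc of length $O(J^{-3})$.

Now truncate each of the series \eqref{poisson} that occur in $g$. The result is a function $f\in\mathcal E_N(\R^2)$ with
\[
N\le C\,J^{2+4\varepsilon}\,2^m=C\,J^{2+\log_32+4\varepsilon},
\]
and $|f-g|=O_\varepsilon(2^mJ^{-10})$ on the circle. Hence $|f(0,1)|^2\ge cJ^3\|f\|^2_{L^2(\sigma)}$ for large $J$. Finally,
\[
\frac{3}{2+\log_32}=1.1402\ldots>1.14 .
\]
Since $D_2$ is nondecreasing and consecutive values of $J$ have ratio $3$, the theorem follows on choosing $\varepsilon$ small enough. \qed

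\begin{thebibliography}{99}

\bibitem{BK} M. V. Berry and S. Klein, Integer, fractional and fractal Talbot effects, J. Modern Opt. 43 (1996).

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{Br1} A. Brudnyi, Local inequalities for plurisubharmonic functions, Ann. of Math. 149 (1999).

\bibitem{Br2} A. Brudnyi, Bernstein type inequalities for quasipolynomials, J. Approx. Theory 112 (2001).

\bibitem{BY} A. Brudnyi and Y. Yomdin, Norming sets and related Remez-type inequalities, arXiv:1312.6050.

\bibitem{Bu} K. Budal, Theory for absorption of wave power by a system of interacting bodies, J. Ship Res. 21 (1977).

\bibitem{Do} C. L. Dolph, A current distribution for broadside arrays which optimizes the relationship between beam width and side-lobe level, Proc. IRE 34 (1946).

\bibitem{Er} T. Erd\'elyi, Inequalities for exponential sums, Sb. Math. 208 (2017).

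\bibitem{Fa} J. Falnes, Radiation impedance matrix and optimum power absorption for interacting oscillators in surface waves, Appl. Ocean Res. 2 (1980).

\bibitem{FM} N. Fontes-Merz, A multidimensional version of Tur\'an's lemma, J. Approx. Theory 140 (2006).

\bibitem{Fr} O. Friedland, A disk-growth Remez principle and a modular proof of the measurable Tur\'an--Nazarov inequality, arXiv:2606.24823.

\bibitem{GM} E. N. Gilbert and S. P. Morgan, Optimum design of directive antenna arrays subject to random variations, Bell System Tech. J. 34 (1955).

\bibitem{Hi} N. J. Hitchin, Monopoles and geodesics, Comm. Math. Phys. 83 (1982).

\bibitem{Ja} Ph. Jaming, Nazarov's uncertainty principles in higher dimension, J. Approx. Theory 149 (2007).

\bibitem{Le} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{Na} F. L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, St. Petersburg Math. J. 5 (1994).

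\bibitem{Ru} I. Z. Ruzsa, Difference sets without squares, Period. Math. Hungar. 15 (1984).

\bibitem{Ti} R. Tijdeman, On the number of zeros of general exponential polynomials, Indag. Math. 33 (1971).

\bibitem{Tu} P. Tur\'an, \emph{On a New Method of Analysis and its Applications}, Wiley, 1984.

\bibitem{Uz} A. I. Uzkov, An approach to the problem of optimum directive antennae design, C. R. (Doklady) Acad. Sci. URSS 53 (1946).

\bibitem{VPT} M. Voorhoeve, A. J. van der Poorten and R. Tijdeman, On the number of zeros of certain functions, Indag. Math. 37 (1975).

\bibitem{We} D. E. Weston, On the problem of maximum array directivity, in \emph{Array Signal Processing}, Institute of Acoustics, 1985.

\end{thebibliography}

\end{document}
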